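\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{geometry}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}

\title{The Optimal Predator Domain Problem for Prey with an Allee Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Fagan and Safsten studied a reaction--diffusion system in which predators are confined to part of the habitat of a prey with a strong Allee effect. They asked which predator domain maximizes the long-term predator population or the total biomass, and whether several zones can do better than one. We answer these questions for the time-dependent system in every dimension $N\ge2$, when the per capita growth rate is concave above the Allee threshold, as it is for the usual cubic. The supremum over all domains is explicit and does not depend on the diffusion rates or on the shape of the habitat. For efficient predators, the best population corresponds exactly to the maximum sustainable yield of the prey, and no optimal domain exists. Nearly optimal domains must have almost no area and yet come close to every point of the habitat. We construct such domains and prove that the solution converges to an exponentially stable coexistence equilibrium, from any prescribed initial state in which the prey alone would reach carrying capacity. A single contiguous predator zone can do equally well. The proof rests on a homogenization estimate, uniform for all time, in which mass-action predation turns into predator interference. In one dimension the formula fails. There we find the asymptotic optimum for very efficient predators in a long habitat, and it requires a number of zones proportional to the length.
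\end{abstract}

\section{Introduction}

\subsection{The design of exclusion zones}

An authority that closes part of the sea to fishing decides where boats may go, but it often has little say in how many boats there are. Under open access a fleet grows when catches are good and shrinks when they are poor, much as a predator population does~\cite{Smith}. At a spatially uniform equilibrium the prey are then held at the density at which the consumers just break even. If the consumers are efficient, this density lies far below the one at which the prey are most productive. It may even lie below an Allee threshold, so that the uniform coexistence state disappears. It is natural to ask how much of this loss can be recovered by drawing boundaries alone.

Berestycki, Fagan and Safsten~\cite{BFS} gave this question a precise form. They proved that a large predator-free \emph{exclusion zone} guarantees a coexistence equilibrium. In one dimension they also showed that a vanishingly short predator domain supports a positive population. Their simulations show that the best length of a single interval can be small, large or intermediate, and that solutions may oscillate or collapse. They name the existence of an optimal predator domain as a primary motivation, and they leave the following problems open~\cite[Sections 1.4, 5 and 6.1]{BFS}.
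\begin{itemize}
\item Is there a predator domain that maximizes the long-term predator population, or the total biomass, and what does it look like?
\item Can several disjoint predator zones or exclusion zones support more predators than a contiguous one?
\end{itemize}
We solve both problems in dimensions two and higher, and we show that the answers change in dimension one.

\subsection{The model and the optimization problem}

Let $\Omega\subset\R^N$ be a bounded connected open set with smooth boundary. A \emph{predator domain} is a nonempty open set $A\subset\Omega$ with Lipschitz boundary, not necessarily connected. The model of~\cite{BFS} for the prey $u$ and the predators $v$ is
\begin{equation}\label{eq:model}
\begin{cases}
u_t-d_u\Delta u=f(u)-\beta\one_A uv & x\in\Omega,\\
v_t-d_v\Delta v=\alpha uv-\gamma v & x\in A,\\
\partial_\nu u=0 & x\in\partial\Omega,\\
\partial_\nu v=0 & x\in\partial A,
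\end{cases}
\end{equation}
with positive constants $d_u,d_v,\alpha,\beta,\gamma$. We write
\[
p=\gamma/\alpha,\qquad g(s)=f(s)/s.
\]
Thus $p$ is the prey density at which predators break even, and $g$ is the per capita growth rate of the prey. We always assume $p<1$. The hypotheses on $f$ are the following.
\begin{enumerate}
\item[(F1)] $f$ is smooth on $[0,1]$, vanishes at $0$, $\theta$ and $1$, is negative on $(0,\theta)$ and positive on $(\theta,1)$, and $\int_0^1f>0$.
\item[(F2)] $g$ is concave on $[\theta,1]$.
\end{enumerate}
Condition (F1) is the setting of~\cite{BFS} and is assumed throughout. Condition (F2) holds for the cubic, proportional to $s(s-\theta)(1-s)$, that is used in all the simulations there. It implies that $f$ has a unique maximum point $s^*$ (Lemma~\ref{lem:H}).

The initial data are functions $u_0,v_0\in C(\clo)$ with $0\le u_0\le1$ and $v_0>0$; the predators start from the restriction of $v_0$ to $A$. The solution is global, with $0\le u\le1$ and $e^{-\gamma t}\min v_0\le v\le e^{\alpha t}\max v_0$. We call $u_0$ \emph{self-sustaining} if, in the absence of predators, the solution issued from $u_0$ converges uniformly to $1$. This is the case, for instance, if $u_0>\theta$. Some condition of this kind is needed: if the prey die out on their own, then both species die out for every $A$.

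Write $U(t)=\int_\Omega u$, $V(t)=\int_Av$, and $\av{\,\cdot\,}_T=\frac1T\int_0^T\cdot\,dt$. For a weight $\kappa\ge0$ we wish to maximize
\[
J_\kappa(A)=\limsup_{T\to\infty}\av{V+\kappa U}_T .
\]
So $J_0$ is the long-term predator population and $J_1$ is the long-term total biomass. We do not assume that solutions converge. Two elementary balances hold for every solution.

\begin{proposition}\label{prop:balance}
The function $V$ is bounded, and
\begin{equation}\label{eq:balance}
\beta p\av{V}_T-\av{\int_\Omega f(u)}_T\to0\qquad\text{as }T\to\infty.
\end{equation}
Moreover, every connected component $A'$ of $A$ satisfies
\begin{equation}\label{eq:pinned}
\limsup_{T\to\infty}\av{\int_{A'}u}_T\le p\,|A'|.
\end{equation}
\end{proposition}

\begin{proof}
The function $M=U+\frac\beta\alpha V$ satisfies $M'=\int_\Omega f(u)-\beta pV\le C-\gamma M$. Hence $M$ is bounded, and averaging the identity gives~\eqref{eq:balance}. Next,
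\[
\frac d{dt}\int_{A'}\log v=d_v\int_{A'}|\nabla\log v|^2+\alpha\int_{A'}(u-p).
\]
Since $\int_{A'}\log v\le V$ is bounded above, averaging gives~\eqref{eq:pinned}.
\end{proof}

By~\eqref{eq:balance}, $\beta pJ_0(A)$ is at most $|\Omega|\max f$, the \emph{maximum sustainable yield} of the habitat. To approach this bound one needs $u\approx s^*$ in most of $\Omega$. By~\eqref{eq:pinned}, however, the average of $u$ is at most $p$ wherever predators live.

\subsection{The optimal predator domain}

Assume (F2) and define
\[
J^*_\kappa=|\Omega|\max_{p\le s\le1}\Big(\frac{f(s)}{\beta p}+\kappa s\Big).
\]
The maximum is attained at a unique point $s(\kappa)$, and $s(0)=\max\{p,s^*\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\kappa\ge0$, assume \textup{(F1)--(F2)}, and fix initial data with $u_0$ self-sustaining.
\begin{itemize}
\item[(i)] We have $\sup_AJ_\kappa(A)=J_\kappa^*$. In particular,
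\[
\sup_A\ \limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_Av\,dx\,dt=\frac{\alpha\,|\Omega|}{\beta\gamma}\,\max_{\gamma/\alpha\le s\le1}f(s).
\]
\item[(ii)] The supremum is unchanged if we only allow smooth domains with $\overline A\subset\Omega$ for which both $A$ and $\Omega\setminus\overline A$ are connected.
\item[(iii)] If $s(\kappa)>p$, then no optimal predator domain exists. For $\kappa=0$ this condition reads $\gamma/\alpha<s^*$.
\item[(iv)] If $s(\kappa)=p$, then the constant equilibrium $(p,g(p)/\beta)$ with $A=\Omega$ has $V+\kappa U=J^*_\kappa$, and no domain $A\ne\Omega$ is optimal.
\end{itemize}
\end{theorem}

For $\kappa=0$ there is therefore a sharp threshold. An exclusion zone can raise the predator population above that of a uniform equilibrium if and only if $\gamma/\alpha<s^*$. In that case zoning recovers the entire maximum sustainable yield, up to an arbitrarily small loss. This range includes the small values of $\gamma$ for which $A=\Omega$ has no coexistence equilibrium at all~\cite[Section 3]{BFS}.

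The next theorem gives the upper bound and describes all nearly optimal domains.

\begin{theorem}\label{thm:upper}
Let $N\ge1$ and $\kappa\ge0$, and assume \textup{(F1)--(F2)}. Then $J_\kappa(A)\le J^*_\kappa$ for every $A$ and all initial data. There is a constant $c>0$, independent of $\Omega$, $A$ and the initial data, such that
\begin{align}
J^*_\kappa-J_\kappa(A)&\ge c\,|A| &&\text{if } s(\kappa)>p,\label{eq:area}\\
J^*_\kappa-J_\kappa(A)&\ge c\int_\Omega\min\{1,\dist(x,A\cup\partial\Omega)\}^4\,dx &&\text{if } s(\kappa)<1.\label{eq:dense}
\end{align}
\end{theorem}

Efficient predators thus do best when they are excluded from almost all of the habitat, but from no ball of appreciable size.

The lower bound is the heart of the paper. It comes from a more general fact: geometry alone can hold the prey at any density above $p$ and $\theta$ at which $g'<0$.

\begin{theorem}\label{thm:stable}
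Let $N\ge2$ and assume \textup{(F1)}. Let $\max\{p,\theta\}<s<1$ with $g'(s)<0$. There are smooth predator domains $A_h$, defined for small $h>0$, with $\overline{A_h}\subset\Omega$ and the following properties.
\begin{itemize}
\item[(i)] System~\eqref{eq:model} with $A=A_h$ has a coexistence equilibrium $(\hat u_h,\hat v_h)$ that is locally exponentially stable in $L^\infty$. As $h\to0$,
\[
\hat u_h\to s\ \text{ in }L^1(\Omega),\qquad \int_{A_h}\hat v_h\to\frac{|\Omega|f(s)}{\beta p}.
\]
\item[(ii)] Suppose that $g'<0$ on $[s,1]$. For any initial data with $u_0$ self-sustaining there is $h_0>0$ such that, for $h<h_0$, the solution converges uniformly to $(\hat u_h,\hat v_h)$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The domains $A_h$ do not depend on the initial data. Note also that $g'<0$ at every maximum point of $f$. Hence, even without (F2), stable equilibria approach the maximum sustainable yield whenever $f$ has a maximum point above $p$.

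The restriction $N\ge2$ is necessary. In Section~\ref{sec:1D} we prove that in one dimension a fixed fraction of $J_0^*$ is always lost when $p<s^*$. We also compute the one-dimensional optimum for small $p$ in long habitats.

\subsection{Related literature}

Protection zones in diffusive predator--prey systems were introduced by Du and Shi~\cite{DuShi}, and Cui, Shi and Wu~\cite{CSW} added a strong Allee effect; see~\cite{KO} for recent work and references. These papers study persistence and bifurcation for a given zone. The closest work to ours is~\cite{BFS}, whose results on optimization concern a single interval: an expansion for short intervals, and simulations. The effect of buffer zones between hostile packs on the total number of predators was studied in~\cite{BZ}. We know of no earlier result that determines $\sup_AJ_\kappa(A)$.

In optimal harvesting the fishing effort is prescribed by a controller~\cite{Neubert,DeLeenheer,MRB}. The bound $|\Omega|\max f$ on the yield is familiar there, and in a homogeneous habitat it is attained by a constant effort~\cite{MRB}. Roques and Chekroun~\cite{RC} observed numerically that, with prescribed effort, the largest yields occur for fragmented reserves. Hastings and Botsford~\cite{HB} showed in a spatially implicit model with sedentary adults that reserves can match the yield of effort control. Theorem~\ref{thm:main} is an equivalence of this kind for a system in which the effort has its own dynamics and cannot be controlled.

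Our domains consist of many small patches of critical capacity. This scaling, and the corrector that goes with it, come from the theory of the ``strange term'' in perforated domains~\cite{MK,RT,CM}. That theory is also the classical source of nonexistence in Dirichlet shape optimization~\cite{BDM}. D\'iaz, G\'omez-Castro, Shaposhnikova and Zubova~\cite{DGSZ} showed that dynamic boundary conditions on critical particles lead, on bounded time intervals, to a parabolic equation coupled with an ODE. Our effective system has the predator interference of Beddington and DeAngelis~\cite{Bed,DeA}. That refuges can produce such predator dependence is known in compartment models~\cite{PMA,AWC}.

The main difficulty here is that $J_\kappa$ takes $t\to\infty$ for a fixed domain. System~\eqref{eq:model} has no comparison principle, and one overshoot of the predators may push the prey below the Allee threshold for good. We therefore prove a homogenization estimate in the maximum norm that is uniform in time and in the size of the predator population. We also give the patches very different areas at the same capacity, so that they become active in small groups, one after another.

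\section{The upper bound and the shape of good domains}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The idea is to weight the balance~\eqref{eq:balance} by a nondecreasing function of $u$. Set $\kappa'=\kappa\beta p$.

\begin{lemma}\label{lem:H}
Assume \textup{(F2)}. The points $s^*$ and $s=s(\kappa)$ are unique, $s\ge s^*$, and $g'<0$ on $[s^*,1]$. Moreover, there are $\lambda\ge0$ and $c>0$ such that, with $a(\sigma)=\sigma+\lambda(\sigma-p)$,
\begin{equation}\label{eq:H}
H(\sigma):=\kappa'\sigma+g(\sigma)\,a(\sigma)_+\le\kappa's+f(s)-c(\sigma-s)^2\qquad\text{for }0\le\sigma\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_0\in(\theta,1)$ be the largest maximum point of $g$. By concavity, $g_+$ is nondecreasing on $[0,\sigma_0]$ and $g'<0$ on $(\sigma_0,1]$. Hence $f'=g+\sigma g'>0$ on $(\theta,\sigma_0]$ and $f''=2g'+\sigma g''<0$ on $(\sigma_0,1]$. So $s^*$ is unique and $s^*>\sigma_0$. The function $\kappa'\sigma+f(\sigma)$ is smaller on $[0,s^*)$ than at $s^*$, and it is strictly concave on $[s^*,1]$. Thus $s$ is unique and $s\ge s^*$.

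If $s>p$, take $\lambda=0$. If $s=p$, then $\kappa'+f'(p)\le0$, and we take $\lambda=-(\kappa'+f'(p))/g(p)$. In both cases $H(s)=\kappa's+f(s)$, and either $H'(s)=0$, or $s=1$ and $H'(1)\ge0$. Let $\sigma_1=\max\{\sigma_0,\lambda p/(1+\lambda)\}$, so that $\sigma_1<s$. On $(\sigma_1,1]$ we have $H''=g''a+2(1+\lambda)g'<0$. On $[0,\sigma_1]$ the function $\kappa'\sigma+g_+a_+$ is nondecreasing and dominates $H$, so $H\le H(\sigma_1)$ there. Hence $s$ is the only maximum point of $H$ in $[0,1]$. Since $H''(s)<0$, \eqref{eq:H} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function $a(\sigma)_+/\sigma=(1+\lambda-\lambda p/\sigma)_+$ is nonnegative, nondecreasing and Lipschitz on $[0,1]$. Let $\Psi$ be its primitive with $\Psi(0)=0$. Multiplying the prey equation by $\Psi'(u)$ and discarding the diffusion term, which is nonpositive, we get
\[
\frac d{dt}\int_\Omega\Psi(u)\le\int_\Omega g(u)\,a(u)_+-\beta\int_Aa(u)\,v .
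\]
Since $a(u)=(1+\lambda)(u-p)+p$ and $V'=\alpha\int_A(u-p)v$, Lemma~\ref{lem:H} gives
\[
\frac d{dt}\Big(\int_\Omega\Psi(u)+\frac{(1+\lambda)\beta}{\alpha}V\Big)+\beta p\,(V+\kappa U)\le\int_\Omega H(u)\le\beta pJ^*_\kappa-c\int_\Omega(u-s)^2 .
\]
The quantity being differentiated is bounded. Set $\mathcal D=J^*_\kappa-J_\kappa(A)$, and average along a sequence $T\to\infty$ that realizes $J_\kappa(A)$. We obtain $\mathcal D\ge0$ and, along this sequence,
\begin{equation}\label{eq:deficit}
\limsup\av{\int_\Omega(u-s)^2}_T\le C\mathcal D .
\end{equation}

By~\eqref{eq:pinned} and the Cauchy--Schwarz inequality,
\[
(s-p)|A|\le\liminf\av{\int_A(s-u)}_T\le|A|^{1/2}(C\mathcal D)^{1/2}.
\]
This proves~\eqref{eq:area}.

Now suppose $s<1$, so that $f(s)>0$. Let $B\subset\Omega\setminus A$ be a ball of radius $R\le1$. Let $\phi\ge0$ be a fixed smooth bump function, rescaled so as to be supported in $B$. The prey equation gives $\av{\int f(u)\phi+d_u(u-s)\Delta\phi}_T\to0$. Therefore $f(s)R^N\le CR^{-2}\liminf\av{\int_B|u-s|}_T$, and so
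\begin{equation}\label{eq:ball}
R^{N+4}\le C\liminf\av{\int_B(u-s)^2}_T .
\end{equation}
Let $d(x)=\min\{1,\dist(x,A\cup\partial\Omega)\}$. By Vitali's lemma we can select disjoint balls $B(x,d(x)/10)$ whose fivefold enlargements cover $\{x\in\Omega:d(x)>0\}$. On each enlarged ball, $d$ is at most $\frac32$ times its value at the center. Summing~\eqref{eq:ball} over the selected balls and using~\eqref{eq:deficit} gives~\eqref{eq:dense}.
\end{proof}

\section{Stable coexistence on fragmented predator domains}\label{sec:stable}

We prove Theorem~\ref{thm:stable} in six steps. Fix $s$ as in that theorem and set
\[
\mu=\frac{f(s)}{s-p}.
\]
Extend $f$ to a $C^2$ function on $\R$ with bounded first and second derivatives. In this section the constants $C,c$ do not depend on $h$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $h\to0$, \emph{uniformly in $x$, in $t$, and in the indices $i$ and $k$ introduced below}. All equations in $\Omega$ carry Neumann boundary conditions.

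We measure oscillating errors in a weak norm. Let $q=2N$, let $q'$ be the conjugate exponent, and set
\[
\|R\|_*=\sup\Big\{\int_\Omega R\phi\ :\ \|\phi\|_{W^{1,q'}(\Omega)}\le1\Big\}.
\]
Then $\|R\|_*\le\|R\|_{L^q}$ and $\|zR\|_*\le C\|z\|_{W^{1,\infty}}\|R\|_*$. Suppose $R$ has mean zero on each of a family of disjoint cubes of side $\ell$ in $\Omega$ and vanishes elsewhere. Then Poincar\'e's inequality gives
\begin{equation}\label{eq:meanzero}
\|R\|_*\le C\ell\,\|R\|_\infty .
\end{equation}
The Neumann heat semigroup maps $L^1$ to $W^{1,q'}$ with norm at most $C(1+t^{-1/2-N/(2q)})$; see~\cite[Lemma 1.3]{Winkler}. By duality,
\begin{equation}\label{eq:heat}
\|e^{td_u\Delta}R\|_\infty\le C(1+t^{-3/4})\|R\|_* .
\end{equation}

\subsection*{Step 1. Construction of the predator domain}

\emph{Cells.} For $i\in\mathbb Z^N$ let $Q_i$ be the open cube of side $h$ centered at $x_i=hi$. We keep only the cubes that meet $\{x\in\Omega:\dist(x,\partial\Omega)>2\sqrt N h\}$, and we call their union $G$. Then $\overline G\subset\Omega$ and $|\Omega\setminus G|=o(1)$.

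Let $K=\lceil h^{-1/2}\rceil$. The \emph{class} of $i$ is the number $k\in\{1,\dots,K\}$ congruent to the first coordinate of $i$ modulo $K$. Let $G_k$ be the union of the cubes of class at most $k$, so that $G_0=\emptyset$ and $G_K=G$. Group the cubes into blocks of side $Kh$. The complete blocks cover $\Omega$ up to a set of measure $o(1)$, so~\eqref{eq:meanzero} gives
\begin{equation}\label{eq:equi}
\|\one_{G_k}-k/K\|_*=o(1),\qquad|G_{k+1}\setminus G_k|=o(1).
\end{equation}

\emph{The critical radius.} Define the truncated fundamental solution
\[
\Phi(x)=\frac{\mu h^N}{d_u|\mathbb S^{N-1}|}\int_{|x|}^{h/4}t^{1-N}\big(1-(4t/h)^N\big)\,dt\quad\text{for }|x|<h/4,
\]
and $\Phi=0$ elsewhere. Then $-d_u\Delta\Phi$ equals $\mu h^N$ times the difference between the Dirac mass at $0$ and the uniform probability density on $B(0,h/4)$. The function $\Phi$ is radially decreasing, and it is unbounded because $N\ge2$. So there is a unique radius $r=r(h)$ at which $\Phi=1$. For each $\varepsilon>0$ we have $\Phi\le C_\varepsilon h^2$ on $\{|x|\ge\varepsilon h\}$, and hence $r=o(h)$.

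\emph{Thicknesses.} Set
\[
T_k=\frac1{r\,h^{2k}}\quad(0\le k\le K),\qquad \delta_i=e^{-hT_k}\quad\text{if $i$ has class $k$}.
\]
Until Step 5 we only use that $\delta_i=o(1)$.

\emph{Patches.} Let $D_j$ be the shell $\{1<|y|<2\}$ with one narrow hole drilled through it, away from the coordinate axes, and with the edges of the hole rounded off. Thus $D_j$ is a smooth subdomain of the shell with connected boundary. We let the volume removed tend to $0$ as $j\to\infty$. Let
\[
\Theta_\delta(y)=\big(1+\delta(|y|-1)\big)\frac{y}{|y|}
\]
be the radial compression of the shell to thickness $\delta$. For $j=j(h)$ chosen in the next lemma, set
\[
P_i=\Theta_{\delta_i}(D_j),\qquad A_i=x_i+rP_i,\qquad A=A_h=\bigcup_iA_i,\qquad\rho_i=\frac{\one_{A_i}}{|A_i|}.
\]
The holes only serve to keep the exclusion zone connected.

\begin{lemma}\label{lem:mix}
One can choose $j(h)\to\infty$ so that, for small $h$, the Neumann heat semigroup of each $A_i$ satisfies
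\[
\Big\|e^{hd_v\Delta}\phi-\fint_{A_i}\phi\Big\|_{L^\infty(A_i)}\le h\fint_{A_i}|\phi|\qquad\text{for all }\phi\in L^1(A_i).
\]
\end{lemma}

\begin{proof}
For $\delta\le1$, the differential of $\Theta_\delta$ has norm at most $1$, and its Jacobian lies between $2^{1-N}\delta$ and $\delta$. Hence the Poincar\'e and Sobolev inequalities of $D_j$ carry over to $P_i$, equipped with normalized Lebesgue measure, with constants that depend on $j$ but not on $\delta_i$. A Sobolev inequality bounds the heat semigroup at time $1$ from $L^1$ to $L^\infty$ in terms of its constant and exponent~\cite[Section 2.4]{Davies}. The Poincar\'e inequality gives a spectral gap. Therefore, on $P_i$,
\[
\Big\|e^{t\Delta}\phi-\fint\phi\Big\|_\infty\le C_je^{-t/C_j}\fint|\phi|\qquad\text{for }t\ge1 .
\]
By scaling, we need this at $t=d_vh/r^2\ge d_v/h$. It suffices to let $j(h)\to\infty$ so slowly that $C_je^{-d_v/(C_jh)}\le h$.
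\end{proof}

The corrector is $W=\sum_i\Phi*\rho_i$. Its $i$-th term is compactly supported in $Q_i$, and
\begin{equation}\label{eq:W}
-d_u\Delta W=\mu h^N(\rho_i-\tilde\rho_i)\quad\text{in }Q_i,
\end{equation}
where $\tilde\rho_i$ is a probability density on $Q_i$ with $h^N\tilde\rho_i\le C$.

\begin{lemma}\label{lem:W}
We have $0\le W\le1+o(1)$ in $\Omega$, $W=1+o(1)$ on $A$, and $\|W\|_{L^q}=o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal N(y)=\int_{|y|}^1t^{1-N}dt$ and $c_h=\mu h^Nr^{2-N}/(d_u|\mathbb S^{N-1}|)$. For $|y|\le5$,
\[
\Phi(ry)=1+c_h\,\mathcal N(y)+O(r^2).
\]
Taking $|y|=2$ and using $\Phi\ge0$, we see that $c_h$ is bounded.

The uniform probability measure on $P_i$ converges weakly, uniformly in $i$, to the uniform probability measure on the unit sphere. It gives mass at most $Ct^{N-1}$ to every ball of radius $t$, so the translates of $\mathcal N$ are uniformly integrable with respect to it. By Newton's theorem, the mean of $\mathcal N(y-\cdot)$ over the unit sphere is $\min\{\mathcal N(y),0\}$. Hence
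\[
W(x_i+ry)=1+c_h\min\{\mathcal N(y),0\}+o(1)\qquad\text{for }|y|\le3 .
\]
The remaining points of $Q_i$ are at distance at least $r$ from $A_i$, so $W\le1$ there. This proves the first two claims. The third follows because, for each $\varepsilon>0$, we have $W=o(1)$ outside the balls $B(x_i,\varepsilon h)$.
\end{proof}

Given a solution of~\eqref{eq:model} with $A=A_h$, we write
\[
b=\beta\one_Av,\qquad m_i(t)=\frac{\beta}{\mu h^N}\int_{A_i}v,\qquad\psi_i=\frac{m_i}{1+m_i},\qquad\psi=\sum_i\psi_i\one_{Q_i}.
\]
Since $|\alpha u-\gamma|\le\alpha$, we have $|(\log m_i)'|\le\alpha$ and $|\psi_i'|\le\alpha$. For the same reason, $v(t)$ lies between the two functions $e^{\pm\alpha h}e^{hd_v\Delta}v(t-h)$. Lemma~\ref{lem:mix} then shows that, for $t\ge h$,
\begin{equation}\label{eq:mixed}
b=(1+o(1))\,\mu h^Nm_i\,\rho_i\quad\text{on }A_i .
\end{equation}
This also holds for $0\le t\le h$ if $v(0)$ is constant on each patch up to a factor $1+o(1)$.

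\subsection*{Step 2. A screening estimate}

Let $\mathcal L=\partial_t-d_u\Delta+1$. The next lemma replaces the singular coefficient $b$ by the bounded coefficient $\mu\psi$. It requires no bound on the $m_i$ or on the length of the time interval. We will apply it both to~\eqref{eq:model} and to its linearization.

\begin{lemma}\label{lem:screen}
Suppose~\eqref{eq:mixed} holds on a time interval starting at $t_0$. On this interval let $w$ and $z$ solve
\[
\mathcal Lw+b\,(w-\xi)=\varphi,\qquad\mathcal Lz+\mu\psi\,(z-\bar\xi)=\varphi,
\]
where $\bar\xi=\sum_i\xi_i(t)\one_{Q_i}$ and $z(t_0)$ is a constant. Assume that $|\varphi|$, $|z(t_0)|$, $|\xi_i|$ and $|\xi_i'|$ are at most $S$, and that $|\xi-\xi_i|\le o(1)S$ on $A_i$. Then $\|z(t)\|_{W^{1,\infty}}\le CS$, and $D=w-z+\psi W(z-\bar\xi)$ satisfies
\[
\|D(t)\|_\infty\le e^{-(t-t_0)}\|D(t_0)\|_\infty+o(1)S .
\]
\end{lemma}

\begin{proof}
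By linearity we may take $S=1$. The maximum principle gives $|z|\le1$, so $\mathcal Lz$ is bounded. By parabolic $L^p$ estimates and Sobolev embedding~\cite{LSU}, $z$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, with uniform constants. This holds up to $t_0$ because $z(t_0)$ is constant. Extend $z$ by that constant for $t<t_0$, and set
\[
\tau=\|W\|_{L^q}^{1/2},\qquad z_i(t)=\frac1\tau\int_{t-\tau}^tz(t',x_i)\,dt',\qquad \chi=\sum_i\psi_i\,(z_i-\xi_i)\one_{Q_i}.
\]
Then $z=z_i+o(1)$ on $Q_i$, $|\chi|\le2$, and $|\chi_t|\le C/\tau$. The function $\tilde D=w-z+\chi W$ differs from $D$ by $o(1)$. Using~\eqref{eq:W}, we find $\mathcal L\tilde D+b\tilde D=R'+R''$, where $R'=R''=0$ outside $G$ and, in $Q_i$,
\begin{align*}
R'&=b\,(\xi-z+\chi W)+\mu h^N\chi\rho_i,\\
R''&=\mu\chi\,(1-h^N\tilde\rho_i)+\mu\psi_i\,(z-z_i)+(\chi_t+\chi)W .
\end{align*}

The term $R'$ vanishes outside $A$. On $A_i$, Lemma~\ref{lem:W} gives
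\[
\xi-z+\chi W=-(1-\psi_i)(z_i-\xi_i)+o(1).
\]
On the other hand, \eqref{eq:mixed} and the identity $\psi_i/m_i=1-\psi_i$ give
\[
\mu h^N\chi\rho_i=(1+o(1))\,b\,(1-\psi_i)(z_i-\xi_i).
\]
The leading terms cancel, and $|R'|\le o(1)\,b$.

The first term of $R''$ is bounded and has mean zero on each $Q_i$, so~\eqref{eq:meanzero} applies to it. The second term is $o(1)$, and the third has $L^q$ norm at most $C\tau$. Hence $\|R''\|_*=o(1)$.

Let $Z$ solve $\mathcal LZ=R''$ with $Z(t_0)=0$. By~\eqref{eq:heat},
\[
\|Z\|_\infty\le o(1)\int_0^\infty e^{-t}(1+t^{-3/4})\,dt=o(1).
\]
Therefore $|(\mathcal L+b)(\tilde D-Z)|=|R'-bZ|\le\varepsilon_hb$ for some $\varepsilon_h\to0$. Since $b\ge0$, the maximum principle gives $|\tilde D-Z|\le e^{-(t-t_0)}\|\tilde D(t_0)\|_\infty+\varepsilon_h$.
\end{proof}

\subsection*{Step 3. The effective system}

\begin{proposition}\label{prop:effective}
Suppose that~\eqref{eq:mixed} holds for $t\ge t_0$. Suppose also that $u=z_0(1-\psi W)+o(1)$ at time $t_0$, for a constant $z_0\in[0,1]$. Then there is a function $z$, with $z(t_0)=z_0$ and $\|z(t)\|_{W^{1,\infty}}\le C$, such that for all $t\ge t_0$,
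\begin{align}
u&=z\,(1-\psi W)+o(1),\label{eq:eff0}\\
z_t-d_u\Delta z&=f(z)-\mu\psi z+R,\qquad\|R\|_*=o(1),\label{eq:eff1}\\
(\log m_i)'&=\alpha\Big(\frac{z}{1+m_i}-p\Big)+o(1)\quad\text{in }Q_i.\label{eq:eff2}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:screen} with $w=u$, $\xi=\xi_i=0$ and $\varphi=f(u)+u$. This gives~\eqref{eq:eff0}. Equation~\eqref{eq:eff1} holds with $R=f(u)-f(z)+u-z$, and $|R|\le CW+o(1)$. Finally, $(\log m_i)'$ is the mean of $\alpha(u-p)$ over $A_i$ with weight $v$. On $A_i$ we have $u=z(1-\psi_i)+o(1)$, and $z$ oscillates by $O(h)$ on $Q_i$. This gives~\eqref{eq:eff2}.
\end{proof}

In terms of the averaged predator density $n=\mu m_i/\beta$, the effective system is
\begin{equation}\label{eq:BD}
z_t-d_u\Delta z=f(z)-\frac{\beta zn}{1+\beta n/\mu},\qquad n_t=\frac{\alpha zn}{1+\beta n/\mu}-\gamma n .
\end{equation}
We chose $\mu$ so that $(z,n)=(s,f(s)/(\beta p))$ is an equilibrium of~\eqref{eq:BD}.

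\subsection*{Step 4. Trapping near the effective equilibria}

\begin{lemma}\label{lem:linear}
Let $\Lambda\ge1$, let $a_1,\dots,a_4\in[1/\Lambda,\Lambda]$, and let $G'\subset\Omega$ be measurable. Suppose that, on a time interval starting at $0$,
\[
E_t-d_u\Delta E=-a_1E-a_2\one_{G'}\eta+R_1\ \text{ in }\Omega,\qquad\eta_t=a_3E-a_4\eta+R_2\ \text{ in }G' .
\]
Assume that $\|E(0)\|_\infty+\|\eta(0)\|_\infty\le M$ and $\|R_1(t)\|_*+\|R_2(t)\|_\infty\le Me^{-t}+\varepsilon$. Then
\[
\|E(t)\|_\infty+\|\eta(t)\|_\infty\le C\,(Me^{-\omega t}+\varepsilon),
\]
where $\omega=1/(4\Lambda)$ and $C$ depends only on $\Lambda$, $\Omega$ and $d_u$.
\end{lemma}

\begin{proof}
First let $R_1=R_2=0$. The cross terms cancel in the derivative of $a_3\int_\Omega E^2+a_2\int_{G'}\eta^2$. So $E$ and $\eta$ are bounded in $L^2$ by $CMe^{-2\omega t}$. Suppose this bound holds for $\eta$ in $L^l$, and let $0\le1/l-1/\tilde l\le1/N$. The heat semigroup maps $L^l$ to $L^{\tilde l}$ with norm at most $C(1+t^{-1/2})$. Since $a_1,a_4\ge4\omega$, Duhamel's formula gives the same bound in $L^{\tilde l}$, first for $E$ and then for $\eta$. After finitely many steps we reach $L^\infty$.

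In general, let $Z$ solve $Z_t-d_u\Delta Z+a_1Z=R_1$ with $Z(0)=0$. By~\eqref{eq:heat}, $\|Z(t)\|_\infty\le C(Me^{-2\omega t}+\varepsilon)$. The pair $(E-Z,\eta)$ solves the system with forcing $(0,R_2+a_3Z)$. Duhamel's formula and the first case complete the proof.
\end{proof}

Suppose for the moment that $g'<0$ on $[s,1]$. The function $g(\sigma)/(1-p/\sigma)$ then has a negative derivative on $[s,1]$, and it decreases from $\mu$ to $0$. So there are unique levels $1=s_0>s_1>\dots>s_K=s$ with
\begin{equation}\label{eq:levels}
g(s_k)=\frac kK\,\mu\,\psi^k,\qquad\text{where }\psi^k=1-\frac p{s_k},
\end{equation}
and $s_k-s_{k+1}\le C/K$. The pair $(s_k,\psi^k)$ is the effective equilibrium when only the first $k$ classes are occupied. If we only know that $g'(s)<0$, we use only $k=K$ and $s_K=s$ in what follows. Set
\[
X_k(t)=\|z(t)-s_k\|_{L^\infty(\Omega)}+\|\psi(t)-\psi^k\|_{L^\infty(G_k)}.
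\]

\begin{lemma}\label{lem:trap}
There is $\varepsilon_0>0$ such that the following holds for small $h$. Let $\mathcal I$ be a time interval with left endpoint $t_1$. Suppose that on $\mathcal I$ the conclusions of Proposition~\ref{prop:effective} hold, and that $m_i=o(1)$ for all $i$ of class at least $k+2$. If $X_k(t_1)\le\varepsilon_0$, then
\[
X_k(t)\le CX_k(t_1)\,e^{-c(t-t_1)}+o(1)\qquad\text{for }t\in\mathcal I .
\]
\end{lemma}

Note that nothing is assumed about class $k+1$.

\begin{proof}
Let $E=z-s_k$, and let $\eta=\psi-\psi^k$ on $G_k$. The hypothesis and~\eqref{eq:equi} give $\|\psi\|_{L^q(\Omega\setminus G_k)}=o(1)$. By~\eqref{eq:equi}, \eqref{eq:levels} and the Lipschitz bound on $z$, it follows that
\[
\|\mu\psi z-g(s_k)z-\mu\one_{G_k}\eta z\|_*=o(1).
\]
Also, $f(z)-g(s_k)z=s_kg'(s_k)E+O(E^2)$. Next, \eqref{eq:eff2} can be written as
\[
\psi_t=\alpha\psi(1-\psi)\big(z(1-\psi)-p\big)+o(1),
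\]
and on $G_k$ we have $z(1-\psi)-p=(1-\psi^k)E-s_k\eta-E\eta$. Thus $(E,\eta)$ solves the system of Lemma~\ref{lem:linear} with $G'=G_k$,
\[
a_1=-s_kg'(s_k),\quad a_2=\mu s_k,\quad a_3=\alpha\psi^k(1-\psi^k)^2,\quad a_4=\alpha s_k\psi^k(1-\psi^k),
\]
and $\|R_1\|_*+\|R_2\|_\infty\le CX_k^2+o(1)$. These coefficients lie in a compact subset of $(0,\infty)$ that does not depend on $k$ or $h$. So there are $C_1\ge1$ and $\varepsilon_h\to0$ such that, for $t'\le t$ in $\mathcal I$,
\begin{equation}\label{eq:boot}
X_k(t)\le C_1\Big(X_k(t')e^{-\omega(t-t')}+\sup_{[t',t]}X_k^2+\varepsilon_h\Big).
\end{equation}
Take $\varepsilon_0=1/(16C_1^2)$, and take $h$ so small that $\varepsilon_h\le\varepsilon_0/4$. As long as $X_k\le2C_1\varepsilon_0$, inequality~\eqref{eq:boot} with $t'=t_1$ gives $X_k\le\frac32C_1\varepsilon_0$. By continuity, $X_k\le2C_1\varepsilon_0=1/(8C_1)$ on all of $\mathcal I$.

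Let $\bar X(t)$ be the supremum of $X_k$ over $\mathcal I\cap[t,\infty)$, and choose $\tau$ with $C_1e^{-\omega\tau}=\frac14$. Then~\eqref{eq:boot} gives
\[
\bar X(t_1)\le2C_1\big(X_k(t_1)+\varepsilon_h\big),\qquad\bar X(t+\tau)\le\tfrac12\bar X(t)+C_1\varepsilon_h .
\]
Iterating the second inequality proves the lemma.
\end{proof}

\subsection*{Step 5. Reaching the target by successive invasions}

Define the target state $(u^h,v^h)$, and the distance to it, by
\begin{gather*}
u^h=s-(s-p)W,\qquad v^h=\frac{f(s)}{\beta p}\,h^N\rho_i\ \text{ on }A_i,\\
\mathbf d(u,v)=\|u-u^h\|_\infty+\|v/v^h-1\|_\infty .
\end{gather*}
For small $h$ we have $0<u^h<1$. The target has $m_i=s/p-1$ and $\psi_i=\psi^K$. By~\eqref{eq:mixed} and~\eqref{eq:eff0}, $X_K=o(1)$ implies $\mathbf d(u,v)=o(1)$.

\begin{proposition}\label{prop:reach}
\begin{itemize}
\item[(i)] If $\mathbf d(u,v)=o(1)$ at $t=0$, then $\mathbf d(u,v)=o(1)$ for all $t\ge0$.
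\item[(ii)] Suppose that $g'<0$ on $[s,1]$, and fix initial data with $u_0$ self-sustaining. Then $\mathbf d(u,v)=o(1)$ at $t=T_K$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Proposition~\ref{prop:effective} applies with $t_0=0$ and $z_0=s$, and $X_K(0)=o(1)$. Now use Lemma~\ref{lem:trap} with $k=K$ and $\mathcal I=[0,\infty)$.

(ii) Let $i$ have class $k$. Then $m_i(0)$ is comparable to $(r/h)^N\delta_i$. Since $hT_k\ge1/(hr)$, it follows that $\log m_i(0)=-(1+o(1))hT_k$. We also know that $|(\log m_i)'|\le\alpha$ and $T_{k-1}=h^2T_k$. Therefore
\begin{equation}\label{eq:asleep}
-2hT_k\le\log m_i(t)\le-\tfrac12hT_k\qquad\text{for }0\le t\le2T_{k-1}.
\end{equation}
In particular, class $k$ is negligible until time $2T_{k-1}$.

Let $u^0$ be the predator-free solution issued from $u_0$. We have $|A|\le Ce^{-hT_1}=Ce^{-T_0/h}$, so $\|b(t)\|_{L^q}\le Ce^{\alpha t-T_0/(qh)}$. By~\eqref{eq:heat} and Gr\"onwall's inequality,
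\[
\|u(T_0)-u^0(T_0)\|_\infty\le Ce^{CT_0-T_0/(qh)}=o(1).
\]
Since $T_0\to\infty$ and $u_0$ is self-sustaining, $u(T_0)=1+o(1)$. By~\eqref{eq:asleep}, $\psi(T_0)=o(1)$. Thus Proposition~\ref{prop:effective} applies with $t_0=T_0$ and $z_0=1$.

We prove by induction that $X_k(T_k)\le\varepsilon_0$. We have $X_0(T_0)=0$. Assume the claim for some $k<K$. By~\eqref{eq:asleep}, Lemma~\ref{lem:trap} applies on $[T_k,T_{k+1}]$. Since $T_k\ge T_0\to\infty$, it gives
\[
X_k=o(1)\quad\text{on }[2T_k,T_{k+1}].
\]
Let $i$ have class $k+1$, and put $y=\log m_i$. On $[2T_k,T_{k+1}]$, equation~\eqref{eq:eff2} becomes
\[
y'=\alpha\Big(\frac{s_k}{1+e^y}-p\Big)+o(1).
\]
The main term decreases in $y$. It vanishes at $y_k=\log(s_k/p-1)$, which stays in a fixed compact set. So for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for small $h$, the distance $|y-y_k|$ decreases at speed at least $c_\varepsilon$ whenever it is at least $\varepsilon$. By~\eqref{eq:asleep}, $|y(2T_k)|\le2hT_{k+1}$, while the interval has length $(1-2h^2)T_{k+1}$. Hence $y(T_{k+1})=y_k+o(1)$, that is, $\psi_i(T_{k+1})=\psi^k+o(1)$.

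Since $s_k-s_{k+1}=o(1)$, we conclude that $X_{k+1}(T_{k+1})=o(1)$. This bound does not depend on $k$, because the only information carried from one stage to the next is $X_k(T_k)\le\varepsilon_0$. For small $h$ the induction therefore closes, and $X_K(T_K)=o(1)$.
\end{proof}

\subsection*{Step 6. Exponential stability}

Write a solution of the linearization of~\eqref{eq:model} along $(u,v)$ in the form $(w,v\eta)$. Then
\begin{equation}\label{eq:lin}
\begin{cases}
w_t-d_u\Delta w+b\,(w+u\eta)=f'(u)\,w&\text{in }\Omega,\\
(v\eta)_t-d_v\Delta(v\eta)=(\alpha u-\gamma)\,v\eta+\alpha vw&\text{in }A,
\end{cases}
\end{equation}
with Neumann conditions. Set $\mathcal E(t)=\|w(t)\|_\infty+\|\eta(t)\|_\infty$.

\begin{proposition}\label{prop:contract}
Suppose that $\mathbf d(u,v)=o(1)$ for $t\ge0$. There is $T>1$ such that, for small $h$, every solution of~\eqref{eq:lin} on $[t_0,t_0+T]$, with $t_0\ge0$, satisfies $\mathcal E(t_0+T)\le\frac12\mathcal E(t_0)$.
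\end{proposition}

\begin{proof}
We may assume that $t_0=0$ and $\mathcal E(0)=1$. The constants $C$ below do not depend on $T$. The terms $o(1)$ may depend on $T$, but not on $(w,\eta)$.

Let $M(t)=1+(\alpha+\|f'\|_\infty)\int_0^t\|w\|_\infty$. Comparison with $\pm Mv$ in the second equation of~\eqref{eq:lin} gives $|\eta|\le M$. Since $0\le u\le1$, comparison with $\pm M$ in the first equation then gives $|w|\le M$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:apriori}
\mathcal E(t)\le2e^{Ct}.
\end{equation}

Let $\eta_i=\int_{A_i}v\eta\big/\int_{A_i}v$ and $\bar\eta=\sum_i\eta_i\one_{Q_i}$. For $1\le t\le T$, apply Duhamel's formula on $[t-h,t]$ to the second equation. Its right-hand side is bounded on $A_i$ by $Ce^{CT}\fint_{A_i}v(t)$. So Lemma~\ref{lem:mix} and~\eqref{eq:mixed} give $\eta=\eta_i+o(1)$ on $A_i$. Consequently,
\begin{equation}\label{eq:etai}
\eta_i'=\frac{\int_{A_i}\big((\alpha u-\gamma)(\eta-\eta_i)+\alpha w\big)v}{\int_{A_i}v}=\alpha\,\frac{\int_{A_i}wv}{\int_{A_i}v}+o(1).
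\end{equation}

On $A$ we have $u=p+o(1)$. We may therefore apply Lemma~\ref{lem:screen} on $[1,T]$ with
\[
\xi=-u\eta,\qquad\xi_i=-p\eta_i,\qquad\varphi=(1+f'(u))w,\qquad S=Ce^{CT}.
\]
Let $E$ be the solution of $\mathcal LE+\mu\psi(E+p\bar\eta)=\varphi$ with $E(1)=0$. Using~\eqref{eq:apriori} at $t=1$, we get
\begin{equation}\label{eq:wE}
\big|w-E+\psi W(E+p\bar\eta)\big|\le Ce^{-t}+o(1)\qquad\text{on }[1,T].
\end{equation}
In particular, $\|w-E\|_{L^q}\le Ce^{-t}+o(1)$. We also have $\|f'(u)-f'(s)\|_{L^q}=o(1)$ and $\mu\psi=g(s)\one_G+o(1)$. Insert these facts into the equation for $E$, and insert~\eqref{eq:wE} into~\eqref{eq:etai}. Since $f'(s)-g(s)=sg'(s)$, $|\Omega\setminus G|=o(1)$, and $E$ oscillates by $o(1)$ on each cube, we obtain
\begin{align*}
E_t-d_u\Delta E&=sg'(s)\,E-p\,g(s)\one_G\bar\eta+R_1&&\text{in }\Omega,\\
\bar\eta_t&=\frac{\alpha p}{s}\,E-\alpha p\Big(1-\frac ps\Big)\bar\eta+R_2&&\text{in }G,
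\end{align*}
with $\|R_1\|_*+\|R_2\|_\infty\le Ce^{-t}+o(1)$. Lemma~\ref{lem:linear} and~\eqref{eq:wE} now give $\mathcal E(T)\le Ce^{-\omega T}+o(1)$. We first choose $T$ large and then $h$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\varepsilon_h\to0$ be arbitrary. Let $\mathcal B_h$ be the convex set of states in $C(\clo)\times C(\overline A)$ with $\mathbf d\le\varepsilon_h$. By Proposition~\ref{prop:reach}(i), Proposition~\ref{prop:contract} applies for small $h$ to all solutions issued from $\mathcal B_h$.

For positive times the solution is differentiable in $t$ in the uniform norm, and $(u_t,v_t)$ solves the linearized system~\cite[Chapter 3]{Henry}. By Proposition~\ref{prop:contract} and~\eqref{eq:apriori}, $\|u_t\|_\infty+\|(\log v)_t\|_\infty$ decays exponentially. So the solution converges uniformly to an equilibrium, and this equilibrium has $\mathbf d=o(1)$. Applied to the equilibrium itself, Proposition~\ref{prop:contract} shows that the linearized semigroup decays exponentially in $L^\infty$. For fixed $h$ the nonlinear remainder is quadratic in $L^\infty$, so Duhamel's formula shows that the equilibrium is locally exponentially stable.

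The basins of attraction of distinct stable equilibria are open and disjoint, and $\mathcal B_h$ is connected. Hence all solutions issued from $\mathcal B_h$ have the same limit $(\hat u_h,\hat v_h)$. It is the limit of the solution issued from $(u^h,v^h)$, so it does not depend on the choice of $\varepsilon_h$.

Since $u^h\to s$ in $L^1$ and $\int_Av^h=|G|f(s)/(\beta p)$, part (i) follows. In the setting of (ii), Proposition~\ref{prop:reach}(ii) says that the solution belongs to $\mathcal B_h$ at time $T_K$, for a suitable $\varepsilon_h\to0$. This proves (ii).
\end{proof}

\section{Contiguous predator domains}\label{sec:connected}

We now join the patches by corridors. Prey are abundant between the patches, so one might fear that predators would eventually build up in any corridor, however thin. We show that this does not happen, because the corridors are short and predators leave them faster than they can multiply.

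\begin{proposition}\label{prop:connected}
In the setting of Theorem~\ref{thm:stable}(ii), fix a sufficiently small $h$. For every $\varepsilon'>0$ there is a smooth predator domain with closure in $\Omega$, connected and with connected exclusion zone, for which
\[
\limsup_{t\to\infty}\Big(\Big|U(t)-\int_\Omega\hat u_h\Big|+\Big|V(t)-\int_{A_h}\hat v_h\Big|\Big)\le\varepsilon' .
\]
\end{proposition}

\begin{proof}
We drop the index $h$; constants may now depend on it.

\emph{The domain.} The cubes $Q_i$ are those that meet a connected open set. So the graph in which cubes with a common face are adjacent is connected. Choose a spanning tree. For each of its edges, let $\Sigma$ be the segment on the line of centers that joins the outer spheres of the two patches. Let $x_\Sigma$ be the coordinate along $\Sigma$, measured from its midpoint. Fix thin open neighborhoods $O_\Sigma$ of these segments, with disjoint closures, each meeting $\partial A$ only in two small spherical caps. Put $A^\circ=\overline A\setminus\bigcup O_\Sigma$.

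For small $\tau>0$, add to $A$ a neck within distance $\tau$ of each $\Sigma$. The neck is a solid of revolution about $\Sigma$ that joins both spheres smoothly, and its radius does not increase from either end toward the midpoint. Call the result $A^\tau$. Then $|A^\tau\setminus A|\to0$ as $\tau\to0$. The patches have connected boundaries and are joined along a tree, so $\partial A^\tau$ is connected. Hence $A^\tau$ and $\Omega\setminus\overline{A^\tau}$ are connected. Let $(u^\tau,v^\tau)$ be the solution on $A^\tau$ with the given initial data.

\emph{A barrier in the corridors.} By construction, $x_\Sigma\,\partial_\nu x_\Sigma\le0$ on $O_\Sigma\cap\partial A^\tau$. Let
\[
B=2\cos\big(\sqrt{\alpha/d_v}\;x_\Sigma\big).
\]
Since $h$ is small, $1\le B\le2$ in $O_\Sigma$, and $\partial_\nu B\ge0$ on $O_\Sigma\cap\partial A^\tau$. Also $-d_v\Delta B=\alpha B\ge(\alpha u^\tau-\gamma)B$. The comparison principle in $O_\Sigma\cap A^\tau$ gives, for $t_0<t_1$,
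\begin{equation}\label{eq:barrier}
\sup_{[t_0,t_1]\times A^\tau}v^\tau\le2\max\Big\{\sup_{A^\tau}v^\tau(t_0),\ \sup_{[t_0,t_1]\times A^\circ}v^\tau\Big\}.
\end{equation}

\emph{Compactness.} Consider solutions on $A^{\tau_n}$, with $\tau_n\to0$, that are uniformly bounded on a compact time interval. Local parabolic estimates give a subsequence that converges locally uniformly after the initial time. The prey densities converge on $\clo$, and the predator densities converge on $\overline A$ minus the endpoints of the segments. The energy estimate bounds $\iint_{A^{\tau_n}}|\nabla v|^2$, and $|A^{\tau_n}\setminus A|\to0$. We may therefore pass to the limit in the weak formulation, with test functions that are smooth on $\R\times\R^N$. Thus the limit solves~\eqref{eq:model} on $A$. By uniqueness, $(u^\tau,v^\tau)$ converges in this sense, on bounded time intervals, to the solution $(u,v)$ on $A$ with the same initial data.

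\emph{Large times.} For a state $(u,v)$ set
\[
\mathbf e(u,v)=\|u-\hat u\|_{L^\infty(\Omega)}+\|v-\hat v\|_{L^\infty(A^\circ)}+\|v-\hat v\|_{L^1(A)}.
\]
Let $\varepsilon>0$ be small. Choose $t_0>0$ such that the solution on $A$ has $\mathbf e\le\varepsilon/2$ for $t\ge t_0$. We claim that, for small $\tau$, we have $\mathbf e(u^\tau,v^\tau)<\varepsilon$ for all $t\ge t_0$.

If not, there are $\tau_n\to0$ and first times $t_n>t_0$ at which $\mathbf e=\varepsilon$. By the convergence on bounded intervals, $t_n\to\infty$. By~\eqref{eq:barrier}, $v^{\tau_n}$ is bounded on $[t_0,t_n]$, uniformly in $n$. Shift time by $t_n$ and pass to the limit. We obtain a solution $(\tilde u,\tilde v)$ on $A$, defined for $t\le0$, with $\mathbf e\le\varepsilon$ throughout and $\mathbf e=\varepsilon$ at $t=0$. It satisfies
\[
(\tilde v-\hat v)_t-d_v\Delta(\tilde v-\hat v)=(\alpha\tilde u-\gamma)(\tilde v-\hat v)+\alpha\hat v\,(\tilde u-\hat u).
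\]
The $L^1$--$L^\infty$ estimate on the fixed domain $A$ gives $\|\tilde v(t)-\hat v\|_\infty\le C\varepsilon$ for all $t\le0$. If $\varepsilon$ is small, we may apply exponential stability from an initial time tending to $-\infty$. This forces $(\tilde u,\tilde v)=(\hat u,\hat v)$, a contradiction.

By the claim and~\eqref{eq:barrier}, $v^\tau$ is bounded for all times, uniformly in small $\tau$. So the corridors contribute $O(|A^\tau\setminus A|)$ to $V$. We conclude by choosing first $\varepsilon$ and then $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives $J_\kappa(A)\le J_\kappa^*$. Let $\max\{p,s^*\}<s<1$. By Lemma~\ref{lem:H}, $g'<0$ on $[s,1]$. So Theorem~\ref{thm:stable} gives
\[
J_\kappa(A_h)\to|\Omega|\Big(\frac{f(s)}{\beta p}+\kappa s\Big)\qquad\text{as }h\to0 .
\]
Since $\max\{p,s^*\}\le s(\kappa)\le1$, we may let $s\to s(\kappa)$. This proves (i), and Proposition~\ref{prop:connected} gives (ii). Part (iii) follows from~\eqref{eq:area}. The first claim in (iv) is a direct computation. For the second, a Lipschitz domain $A\ne\Omega$ misses some ball in $\Omega$, so~\eqref{eq:dense} gives $J_\kappa(A)<J_\kappa^*$.
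\end{proof}

\section{The optimal predator domain in 1D}\label{sec:1D}

Let $\Omega=(0,L)$. Points now have positive capacity, so even the shortest predator zone depresses the prey over a distance of order one.

Let $F(\sigma)=\int_0^\sigma f$, and let $\theta'$ be the zero of $F$ in $(\theta,1)$. Consider the solutions of
\begin{equation}\label{eq:zeta}
-d_u\zeta''=f(\zeta),\quad 0<\zeta<1\ \text{ in }(0,\ell),\qquad\zeta(0)=\zeta(\ell)=0 .
\end{equation}
By conservation of energy they are parametrized by their maximum $\sigma\in(\theta',1)$, with
\[
\ell=\ell(\sigma)=\sqrt{2d_u}\int_0^\sigma\frac{dy}{\sqrt{F(\sigma)-F(y)}},\qquad d_u\big(\zeta'(0)-\zeta'(\ell)\big)=2\sqrt{2d_uF(\sigma)} .
\]
The second quantity is the flux of prey out of the interval. The best flux per unit length is
\[
Y=\max_{\theta'<\sigma<1}\frac{2\sqrt{2d_uF(\sigma)}}{\ell(\sigma)} .
\]
The maximum exists because the ratio tends to $0$ at both endpoints, and $Y$ depends only on $f$. Let $\ell^*$ and $\zeta^*$ be the length and the solution that correspond to a maximizer.

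\begin{theorem}\label{thm:1D}
Let $\Omega=(0,L)$ with $L\ge1$, and assume \textup{(F1)--(F2)}.
\begin{itemize}
\item[(i)] If $p<s^*$, there is $c>0$, independent of $L$, $A$ and the initial data, such that $J_0(A)\le(1-c)J_0^*$.
\item[(ii)] If $A$ has $n$ components, then $\beta pJ_0(A)\le C(n+pL)$, where $C$ depends only on $f$ and $d_u$.
\item[(iii)] Let $u_0\equiv1$. Then
\[
\frac{\beta p}{L}\,\sup_AJ_0(A)\to Y\qquad\text{as }p\to0\text{ and }L\to\infty .
\]
The limit is achieved by intervals of length $p$ separated by exclusion zones of length $\ell^*$.
\end{itemize}
\end{theorem}

By (ii) and (iii), in this regime a nearly optimal domain has at least $cL$ components. The ratio between the optimum and the best single interval tends to infinity.

\begin{proof}
Except in (i), constants depend only on $f$ and $d_u$. Extend $u$ to $\R$ by even reflections. The average $\av u_T$ takes values in $[0,1]$ and satisfies $-d_u\av u_T''\le\max f+1/T$. Hence $|\av u_T'|\le C$ for $T\ge1$. Choose a sequence $T\to\infty$ that realizes $J_0(A)$, along which $\av u_T\to\bar u$ uniformly and $\av{f(u)}_T\to\bar f$ weakly-$*$ in $L^\infty$. By Proposition~\ref{prop:balance}, for every component $I$ of $A$,
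\begin{equation}\label{eq:avg}
\beta pJ_0(A)=\int_0^L\bar f,\qquad\int_I\bar u\le p|I|,\qquad|\bar u'|\le C,\qquad|\bar f|\le C\bar u .
\end{equation}
Call the components $(a,b)$ of $\Omega\setminus\overline A$ \emph{gaps}. In a gap we have $-d_u\bar u''=\bar f$, so
\begin{equation}\label{eq:flux}
\int_a^b\bar f=d_u\big(\bar u'(a+)-\bar u'(b-)\big)\le C .
\end{equation}

(i) Take $\lfloor L\rfloor$ disjoint unit intervals $\mathcal I\subset\Omega$. For each of them, one of the following holds.
\begin{itemize}
\item The middle third of $\mathcal I$ misses $A$. Then $\mathcal I$ contributes at least $c$ to the integral in~\eqref{eq:dense}.
\item A component of $A$ meets the middle third and is not contained in $\mathcal I$. Then $|A\cap\mathcal I|\ge1/3$.
\item A component of $A$ is contained in $\mathcal I$. By~\eqref{eq:avg}, $\bar u\le p$ at some point of $\mathcal I$, and so $\int_{\mathcal I}(\bar u-s^*)^2\ge c$.
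\end{itemize}
Sum over the intervals, and use~\eqref{eq:area}, \eqref{eq:dense}, \eqref{eq:deficit} and Jensen's inequality. We get $J_0^*-J_0(A)\ge cL$, and $J_0^*$ is proportional to $L$.

(ii) By~\eqref{eq:avg}, $\int_A\bar f\le CpL$. There are at most $n+1$ gaps, so~\eqref{eq:flux} gives the result.

(iii) Let $a$ be an endpoint of a component $I$ of $A$. The Lipschitz bound gives $\bar u\ge\bar u(a)/2$ on a subinterval of $I$ of length $\min\{|I|,c\bar u(a)\}$. Hence~\eqref{eq:avg} implies
\begin{equation}\label{eq:endpoint}
\bar u(a)\le2p+C\sqrt{p|I|}.
\end{equation}

\emph{Lower bound.} Place as many intervals of length $p$ as will fit, separated by gaps of length $\ell^*$. Translate one of these gaps to $(0,\ell^*)$. Since $u_0\equiv1$, comparison gives $u\ge\zeta^*$ there at all times. So $\bar u-\zeta^*$ is nonnegative, has a bounded second derivative, and is at most $Cp$ at the endpoints. Taylor's formula at $x=\sqrt p$ gives $(\bar u-\zeta^*)'(0+)\ge-C\sqrt p$, and the other end is treated in the same way. By~\eqref{eq:flux}, the gap contributes at least $Y\ell^*-C\sqrt p$ to $\int\bar f$. The part of $\Omega$ outside these gaps has length at most $C(1+pL)$. Thus $\beta pJ_0(A)\ge(Y-C\sqrt p)L-C$.

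\emph{Upper bound.} Let $\varepsilon>0$. We claim that there is $C_\varepsilon$ such that every gap $(a,b)$, of length $\ell$, satisfies
\begin{equation}\label{eq:gap}
\int_a^b\bar f\le(Y+\varepsilon)\ell+C_\varepsilon\min\{1,\ell\}\big(\bar u(a)+\bar u(b)\big).
\end{equation}
For large $\ell$ this follows from~\eqref{eq:flux}. For small $\ell$ it follows from $\bar f\le C(\bar u(a)+\ell)$. So if the claim fails, there is a sequence of solutions $u_n$, with gaps translated to $(0,\ell_n)$, such that
\[
\ell_n\to\ell\in(0,\infty),\qquad\bar u_n(0)+\bar u_n(\ell_n)\to0,\qquad\int_0^{\ell_n}\bar f_n>(Y+\varepsilon)\ell_n .
\]
Let $y_\ell$ solve $y_t-d_uy_{xx}=f(y)$ on $(0,\ell)$, with zero boundary values and initial value $1$. As $t\to\infty$ it decreases to a function $\zeta$, which either vanishes identically or solves~\eqref{eq:zeta}. Multiply the inequality satisfied by $(u_n(t+\tau)-y_{\ell_n}(\tau))_+$ by $\sin(\pi x/\ell_n)$, integrate, and use Gr\"onwall's inequality in $\tau$. This gives
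\[
\int_0^{\ell_n}\big(u_n(t+\tau)-y_{\ell_n}(\tau)\big)_+\sin\frac{\pi x}{\ell_n}\,dx\le C_\tau\int_t^{t+\tau}\big(u_n(t',0)+u_n(t',\ell_n)\big)\,dt' .
\]
Averaging in $t$ and using Jensen's inequality, we get for each fixed $\tau$
\[
\int_0^{\ell_n}\big(\bar u_n-y_{\ell_n}(\tau)\big)_+\sin\frac{\pi x}{\ell_n}\,dx\le C_\tau\big(\bar u_n(0)+\bar u_n(\ell_n)\big)\to0 .
\]
The functions $\bar u_n$ are bounded in $W^{2,\infty}(0,\ell_n)$. After rescaling to $[0,\ell]$, a subsequence converges in $C^1$. The limit vanishes at both ends. It lies below $y_\ell(\tau)$ for every $\tau$, and hence below $\zeta$. By~\eqref{eq:flux}, $\lim\int\bar f_n\le d_u(\zeta'(0)-\zeta'(\ell))\le Y\ell$. This contradiction proves~\eqref{eq:gap}.

At most two gaps touch $\partial\Omega$, and we bound these by~\eqref{eq:flux}. For the others we sum~\eqref{eq:gap}, using~\eqref{eq:endpoint} and the inequality $\min\{1,\ell\}\sqrt{|I|}\le\ell+|I|$. Each component of $A$ is adjacent to at most two gaps, and $\int_A\bar f\le CpL$. Therefore
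\[
\beta pJ_0(A)\le\big(Y+\varepsilon+C_\varepsilon'\sqrt p\big)L+C
\]
for every $A$. Since $\varepsilon$ is arbitrary, (iii) follows.
\end{proof}

\section{Discussion}

In two or more dimensions, drawing boundaries is in principle as effective as regulating effort. Each small patch holds the local prey density at the break-even level $p$. Its catch is then limited by the rate at which prey diffuse into it, and this rate is set by the capacity of the patch. The capacity per unit area, measured by $\mu$, thus plays the part of a quota. The same limitation makes the predators in a patch interfere with one another, as in~\eqref{eq:BD}. This is why the best equilibria are stable even when $p$ lies below the Allee threshold.

The comparison between one zone and many depends on the dimension. For $N\ge2$ the number of components has no bearing on the optimum. What efficient predators need is a domain of small area that comes close to every point. On a line, a set with these two properties must have many components, and for very efficient predators many zones do far better than one.

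\subsection{Future work}

Our maximizing domains are extremely fine, and the prescribed initial state approaches equilibrium only after a very long time. They identify the limit of what zoning can achieve, and they are not practical designs. It would be useful to solve the problem under a constraint on the perimeter or the minimal width of $A$, and to estimate the resulting loss.

In one dimension, the exact optimum for fixed $p<s^*$ and fixed $L$ remains open. So does the value of the supremum without (F2) when $p$ exceeds every maximum point of $f$. Finally, our upper bounds cover the oscillating solutions observed in~\cite{BFS}, but we have not studied the bifurcations that create them.

\end{document}
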